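# Exact detectability of sparse signals in arbitrarily correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Jin bounded the detection boundary for sparse, weak signals when the noise correlations decay polynomially, and located it for smooth Toeplitz matrices. We give a criterion that holds for every covariance matrix. Let $\tau$ be the total variation distance between pure noise and noise carrying one randomly placed signal. We show that the distance produced by $m$ independently placed signals is $\min(1,m\tau)$, up to an absolute constant factor. Hence the hypotheses merge if and only if $m\tau\to0$. When $m\tau\to\infty$ they separate completely, unless $m$ has one exceptional order of magnitude, and an example shows that the exception occurs. We also give an adaptive test and explicit boundaries. These close the gap between the two bounds of Hall and Jin, need no decay of correlations, and cover arbitrary spectral densities. They also show that white noise is the hardest case among all correlation matrices.

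## 1. Introduction

Ingster [12] and Donoho and Jin [7] determined how sparse and how faint a signal can be while remaining detectable in white Gaussian noise. Hall and Jin [11] took up the problem for correlated noise. Assuming polynomial decay of the correlations, they proved lower and upper bounds to the detection boundary in terms of the largest and smallest diagonal entries of the inverse correlation matrix. Their innovated higher criticism attains the upper bound. The two bounds agree when these entries are asymptotically equal.

Later work enlarged the class of matrices. Arias-Castro, Candès and Plan [3] treated weakly correlated regression designs with normalized columns. Ingster, Tsybakov and Verzelen [13] treated random designs, and Jin and Ke [15] treated sparse precision matrices with unit diagonal. In those settings the white noise boundary persists after normalization.

Here we remove all structural assumptions. By the triangle inequality, $m$ signals move the distribution of the data at most $m$ times as far as one signal does. Our main result is that this bound can always be reversed, up to an absolute constant, until the distance is of order one. The constant multiplies the number of signals and not their strength, so it does not move the detection boundary. The problem thus reduces to the null distribution of one explicit average of $n$ terms.

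Section 2 describes the model and earlier results. Section 3 gives the general criterion, and Section 4 an adaptive test. Sections 5 and 6 evaluate the criterion, the latter for Toeplitz matrices. Section 7 contains discussion. Theorems are proved in Section 8, and lemmas in the Appendix.

## 2. Sparse signal model and review of earlier bounds

### 2.1. Model

We observe $X\sim N(\mu,\Sigma)$ in $\mathbb R^n$, where $\Sigma=\Sigma_n$ is known and positive definite. Put $\Omega=\Sigma^{-1}$ and $\omega_j=\Omega(j,j)$. Under $H_0$, $\mu=0$. Under $H_1$, $\mu$ equals $A$ at $m$ locations drawn uniformly without replacement, and is zero elsewhere. In asymptotic statements,

$$m=\lfloor n^{1-\beta}\rfloor,\qquad A=\sqrt{2r\log n},\qquad \tfrac12<\beta<1,\quad r>0 .$$

Let $R_n$ be the smallest sum of type I and type II errors over all tests. The hypotheses *merge* if $R_n\to1$, and *separate* if $R_n\to0$.

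We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\mathbf 1$ for the vector of ones. Throughout, $Z$ is a standard Gaussian vector, and $\xi$ is an $N(0,1)$ variable with distribution function $\Phi$.

### 2.2. Detection boundary under polynomial decay

When $\Sigma=I$, the hypotheses merge for $r<\rho^*(\beta)$ and separate for $r>\rho^*(\beta)$, where

$$\rho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}$$

Hall and Jin consider correlation matrices with eigenvalues bounded away from zero and $|\Sigma(j,k)|\le M(1+|j-k|)^{-\lambda}$, where $\lambda>1$. Let $\bar\gamma_0=\limsup\max_j\omega_j$ and $\underline\gamma_0=\liminf\min_j\omega_j$, with $\sqrt n\le j\le n-\sqrt n$. Theorems 3.1 and 4.2 of [11] give merging for $r<\rho^*(\beta)/\bar\gamma_0$ and separation for $r>\rho^*(\beta)/\underline\gamma_0$.

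## 3. Exact criterion for detectability

### 3.1. One signal determines the answer

The likelihood ratio for a single randomly placed signal is

$$L_r(X)=\frac1n\sum_{j=1}^n\exp\{A(\Omega X)_j-A^2\omega_j/2\}.$$

The corresponding total variation distance is

$$\tau_n=\tau_n(r)=E_{H_0}(1-L_r)_+=\tfrac12E_{H_0}|L_r-1| .$$

**Theorem 3.1.** *There is an absolute constant $c>0$ such that, for all $1\le m\le n$, all $A>0$ and all positive definite $\Sigma$,*

$$c\min(1,m\tau_n)-\frac{m^2}{n}\ \le\ 1-R_n\ \le\ m\tau_n+\frac{m^2}{n}.$$

*In particular, for every sequence $\Sigma_n$, the hypotheses merge if and only if $m\tau_n\to0$.*

The terms $m^2/n$ are absent if the locations are drawn with replacement and coincident signals add.

Let $q_r$ be the $\Phi(-1)$-quantile of $L_r$ under $H_0$. Lemma A.1 shows that $\tau_n/2\le1-q_r\le7\tau_n$. Thus a single null quantile decides whether the hypotheses merge.

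### 3.2. Complete separation

Put $v_j=A\Omega^{1/2}e_j$, where $e_j$ is the $j$th coordinate vector. Let $\mathcal Q$ be the set of positive semi-definite matrices with $\|Q\|_F\le1$, and write $|v|_Q^2=v^{\mathsf T}Qv$. Define

$$\kappa_n=\max_{Q\in\mathcal Q}\frac1{n^2}\sum_{i,j}\min\{1,|v_i-v_j|_Q^2\}.$$

Like $\tau_n$, this quantity does not depend on $m$.

**Theorem 3.2.** *Let $\Sigma_n$ be arbitrary. If $R_n\to0$, then $m\tau_n\to\infty$. Conversely, if $m\tau_n\to\infty$, then $R_n\to0$ under either of the following conditions:*

*(a) $m\kappa_n$ has no limit point in $(0,\infty)$;*

*(b) $A^2\max_j\omega_j=o(m\tau_n)$.*

To obtain a phase diagram, fix $r$. Passing to a subsequence if necessary, suppose that $\log\tau_n/\log n$ and $\log\kappa_n/\log n$ converge in $[-\infty,0]$. The detection boundary is then

$$\beta^*(r)=1+\lim_{n\to\infty}\frac{\log\tau_n(r)}{\log n}.$$

Indeed, the hypotheses merge for every $\beta>\beta^*(r)$, and they separate for every $\beta<\beta^*(r)$ with at most one exception. There is no exception if $\max_j\omega_j\le n^{o(1)}$.

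It is natural to ask whether $m\tau_n\to\infty$ always implies separation. It does not.

**Theorem 3.3.** *For each $\beta\in(1/2,1)$ there are correlation matrices $\Sigma_n$ such that, for every $0<r<\rho^*(\beta)$, we have $\tau_n\to1$ and $R_n\to1/e$.*

In this example one signal is easily seen, but $m$ signals conceal one another with probability tending to $1/e$.

## 4. An adaptive test

The following test uses neither $\beta$ nor $r$. Put

$$\ell=\lceil\log n\rceil,\qquad \delta_n=\ell^{-1/4},\qquad N=\lceil e^{\sqrt\ell}\rceil=n^{o(1)} .$$

Draw independent $N(0,\Sigma)$ vectors $Z^{(1)},\dots,Z^{(N)}$, and form the perturbed data

$$X^{(b)}=\sqrt{1-\delta_n}\,X+\sqrt{\delta_n}\,Z^{(b)} .$$

With $J=I-\mathbf 1\mathbf 1^{\mathsf T}/n$, let

$$T=\frac{|J\Omega X|^2-\operatorname{tr}(J\Omega J)}{\|J\Omega J\|_F}.$$

Reject $H_0$ if

$$T>\ell,\qquad\text{or}\qquad \min_{b\le N}L_s(X^{(b)})>q_s\ \text{ for some } s\in\{1/\ell,2/\ell,\dots,\ell\}.\tag{4.1}$$

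Given $\Omega$ and the null quantiles $q_s$, the test runs in polynomial time.

**Theorem 4.1.** *The type I error of (4.1) tends to zero uniformly in $\Sigma_n$. Suppose that $\max_j\omega_j\le n^{o(1)}$, and that $m\tau_n(r')\ge n^c$ for some $0<r'<r$, some $c>0$ and all large $n$. Then its type II error also tends to zero.*

## 5. Explicit detection boundaries

### 5.1. Evaluating the criterion

Define

$$\eta(\beta,s)=\max_{1\le p\le2}\{p\beta-p(p-1)s\}=\begin{cases}2\beta-2s,&s\le\beta/3,\\ (\beta+s)^2/(4s),&\beta/3\le s\le\beta,\\ \beta,&s\ge\beta.\end{cases}$$

Then $\eta(\beta,s)-1$ has the sign of $\rho^*(\beta)-s$. Put

$$H_n=\sum_{j=1}^n n^{-\eta(\beta,r\omega_j)},\qquad F_n=n^{-2\beta}\big(\mathbf 1^{\mathsf T}\Omega\mathbf 1+\|\Omega\|_F^2\big).$$

The first quantity governs independent noise with variances $1/\omega_j$. The second measures what linear and quadratic statistics can detect. For the lower bound to detectability we use the condition

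$$\max_i\#\{j:|\Omega(i,j)|>\delta\}\le n^{o(1)}\qquad\text{for every fixed }\delta>0 .\tag{5.1}$$

**Theorem 5.1.** *Suppose that $M^{-1}\le\omega_j\le M$ for all $j$ and $n$, and fix $c>0$.*

*(a) If $H_n+F_n\ge n^c$ for large $n$, then both errors of the test (4.1) tend to zero.*

*(b) If $H_n+F_n\le n^{-c}$ for large $n$ and (5.1) holds, then the hypotheses merge.*

Part (a) places no restriction on the off-diagonal entries of $\Omega$.

### 5.2. White noise is the hardest case

Hall and Jin argued that independence is least favorable, and proved it under a decay condition on the inverse Cholesky factor [11, Theorem 4.1]. No condition is needed.

**Theorem 5.2.** *If $r>\rho^*(\beta)$, then the hypotheses separate for every sequence of correlation matrices.*

### 5.3. Closing the gap between the two bounds

Let $\omega_{(1)}\ge\dots\ge\omega_{(n)}$ be the ordered diagonal entries of $\Omega$.

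**Theorem 5.3.** *Let $\Sigma_n$ be correlation matrices with eigenvalues bounded away from zero. The hypotheses merge for $r<\rho^*(\beta)/\bar\gamma_0$ and separate for $r>\rho^*(\beta)/\underline\gamma_0$.*

*Suppose further that $\gamma(a)=\lim_n\omega_{(\lceil n^a\rceil)}$ exists for $0<a<1$ and is continuous at $\beta$. Then they merge for $r<\rho(\beta)$ and separate for $r>\rho(\beta)$, where*

$$\rho(\beta)=\inf_{\beta<a<1}\frac{a\,\rho^*(\beta/a)}{\gamma(a)} .$$

The boundary therefore depends on the whole profile of the diagonal, and not only on its extremes.

## 6. Application to arbitrary spectral densities

Let $f\ge0$ be even on $(-\pi,\pi)$, with $(2\pi)^{-1}\int f=1$. Set

$$\Sigma_n(j,k)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(j-k)t}f(t)\,dt,\qquad C(f)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dt}{f(t)}\in[1,\infty].$$

For smooth $f$ bounded away from zero, the boundary is $\rho^*(\beta)/C(f)$ [11, Theorem 5.1]. We assume neither property.

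**Theorem 6.1.** *(a) If $C(f)r>\rho^*(\beta)$, then the hypotheses separate.*

*(b) If $C(f)r<\rho^*(\beta)$, then they merge when $F_n\le n^{-c}$ and separate when $F_n\ge n^c$, for some $c>0$ and all large $n$.*

*(c) If $\operatorname{ess\,inf}f>0$, then $F_n=O(n^{1-2\beta})$. If $f(t)\asymp|t|^\alpha$ with $0<\alpha<1$, then $F_n\asymp n^{1+\alpha-2\beta}$.*

Thus the Hall–Jin formula holds for every $f$ bounded away from zero, including unbounded, long-memory densities. It can fail when $f$ has a zero. For $f\asymp|t|^\alpha$, every $r>0$ is detectable when $\beta<(1+\alpha)/2$, and the boundary jumps to $\rho^*(\beta)/C(f)$ when $\beta>(1+\alpha)/2$.

## 7. Discussion

### 7.1. Connection to other work

Kotekal and Gao [17] found minimax separation rates under equicorrelation, and Chhor, Mukherjee and Sen [6] did so for diagonal $\Sigma$. Abdalla, Paouris and Vershynin [1] study general Gaussian shifts and identify the critical radius under regularity conditions. These results determine the signal strength up to a constant factor, which does not locate a boundary in the $\beta$–$r$ plane. Jin, Ke and Wang [16] control type I errors of several tests under arbitrary correlation.

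Several of our ingredients are borrowed. The transformation $\Omega X$ appears in [3, 11, 15]. The quantity $H_n$ comes from the usual Hellinger calculation for independent data; see Cai and Wu [5]. Condition (5.1) resembles the uniformly decreasing dependence of Gao and Stoev [10].

The use of Ehrhard's inequality for lower tails of convex functions follows Paouris and Valettas [18]. Lemma A.2 starts from the standard formula for moments of a likelihood ratio. Lemma A.4 adapts Esseen's approach to concentration functions [9], and Lemma A.5 uses the monotonicity behind Anderson's inequality [2].

### 7.2. Open problems

We have no general criterion for complete separation when both conditions of Theorem 3.2 fail. Theorem 4.1 requires $\max_j\omega_j\le n^{o(1)}$, and its tuning is only asymptotic. We have not determined how widely innovated higher criticism itself remains optimal, and we do not treat unknown $\Sigma$.

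## 8. Proofs of main results

Work with the whitened data $\Omega^{1/2}X$. Let $\theta,\theta_1,\theta_2,\dots$ be independent and uniform on $v_1,\dots,v_n$. Put $V_k=\theta_1+\dots+\theta_k$. Let $P_k$ be the law of $Z+V_k$, and let $d_k$ be its total variation distance from $P_0$.

Conditionally on $\theta_1,\dots,\theta_m$ being distinct, $Z+V_m$ has the law specified by $H_1$. That law is therefore within $m^2/n$ of $P_m$ in total variation, and we use $P_m$ as the alternative.

Write $\tau=\tau_n=d_1>0$, $\kappa=\kappa_n$, $q=q_r$, and

$$L(y)=E\exp\{\langle\theta,y\rangle-|\theta|^2/2\},\qquad K=\{y:L(y)\le q\}.$$

For $Q\in\mathcal Q$, put $\kappa_Q=E\min\{1,|\theta_1-\theta_2|_Q^2\}$.

We use three published results.

**(G1)** If $h$ is convex, then $t\mapsto\Phi^{-1}(P\{h(Z)\le t\})$ is concave [8]. Equivalently, $h(Z)$ has the law of $g(\xi)$ for a convex nondecreasing function $g$.

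**(G2)** If $B$ is convex and $W$ is a Gaussian vector, then $v\mapsto P\{W+v\in B\}$ is log-concave [19].

**(G3)** In Gaussian $L^p$ norms, a polynomial $\pi$ of degree at most two satisfies $\|\pi\|_k\le(k-1)\|\pi\|_2$ for $k\ge2$ [14, Chapter 5]. Also, let $h\ge0$ and $\phi(y)=Eh(\sqrt{1-\delta}\,y+\sqrt\delta\,Z)$. If $p_2<p_1<1$ and $1-\delta\le(1-p_1)/(1-p_2)$, then $\|\phi\|_{p_2}\ge\|h\|_{p_1}$ [4].

### 8.1. Proof of Theorem 3.1

Convolution does not increase total variation, so $d_{k+l}\le d_k+d_l$. Hence $d_m\le m\tau$.

The reverse bound rests on two estimates. First, Lemmas A.1–A.3 give, for $m\tau\ge16$,

$$P_0(K)\ge\tfrac17,\qquad P_m(K)\le8m\kappa+e^{-m\tau/4}.\tag{8.1}$$

Here we used $4m\kappa+64\kappa/\tau\le8m\kappa$; the bound on $P_m(K)$ is trivial if $\kappa>1/8$. Second, apply Lemma A.4 with the maximizing $Q$ and $t=(m\kappa)^{1/3}$. For $m\kappa\ge1$ this gives

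$$1-d_m\le67\,(m\kappa)^{-1/3}.\tag{8.2}$$

These estimates for $P_m$ do not require $m\le n$.

Suppose that $m\tau\ge16$. If $m\kappa\le1/100$, then (8.1) gives $d_m\ge1/7-0.08-e^{-4}>1/25$. If $m\kappa>1/100$, then (8.2) gives $d_{km}\ge1/2$ for an absolute integer $k$, and so $d_m\ge1/(2k)$. In both cases $d_m\ge c_1$, an absolute positive constant.

If $m\tau<16$, take $k=\lceil16/(m\tau)\rceil\le32/(m\tau)$. Then $d_m\ge d_{km}/k\ge c_1m\tau/32$. ∎

### 8.2. Proof of Theorem 3.2

Suppose that $m\tau\le M$ along a subsequence, and fix an integer $k\ge4M$. For large $n$, split $V_m$ into $k$ independent blocks $W_1,\dots,W_k$, each with at most $2m/k$ terms. The law of each $Z+W_i$ is within $1/2$ of $P_0$.

Let $\varphi$ be the acceptance function of a test with $E\varphi(Z)\ge\varepsilon_0=1/4$. Put $\varepsilon_{i+1}=\min\{\delta(\varepsilon_i),1/4\}$, with $\delta(\cdot)$ as in Lemma A.1(b). Apply that lemma successively to the function $y\mapsto E\varphi(y+W_1+\dots+W_i)$ and the shift $W_{i+1}$. This gives $E\varphi(Z+V_m)\ge\varepsilon_k>0$. Hence $R_n$ does not tend to zero.

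Now suppose that $m\tau\to\infty$. We may assume that $m\kappa$ converges in $[0,\infty]$. If the limit is infinite, use (8.2). Otherwise, by Lemma A.1(b) with $\varphi=1_K$, it suffices to show that $P_m(K)\to0$. Under (a) the limit is zero, and (8.1) applies.

Under (b), let $\Gamma=\operatorname{Cov}(\theta)$ and $Q=\Gamma/\|\Gamma\|_F$. The variable $|\theta_1-\theta_2|_Q^2$ has mean $2\|\Gamma\|_F$ and is at most $4A^2\max_j\omega_j$. Therefore

$$\|\Gamma\|_F\le\big(1+2A^2\max_j\omega_j\big)\kappa_Q .\tag{8.3}$$

Since $m\kappa$ is bounded, $\|\Gamma\|_F/\tau\to0$. Lemma A.2, with $G$ the set of all values of $\theta$, gives $P_m(K)\to0$. ∎

### 8.3. Proof of Theorem 3.3

In this proof the locations are drawn without replacement. Let $k=\lfloor n/m\rfloor$. Put $u_j=1-m$ for $j\le k$, and $u_j=1$ otherwise. Let $D$ be the positive diagonal matrix with

$$D(j,j)^2=1-\frac{u_j^2}{1+|u|^2}=1-O(1/k).$$

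Then $\Omega=D(I+uu^{\mathsf T})D$ is the inverse of a correlation matrix. By sufficiency, observing $X$ is equivalent to observing the pair

$$D\mu+Z,\qquad u^{\mathsf T}D\mu+\xi,$$

with $Z$ and $\xi$ independent. For a single signal, $|u^{\mathsf T}D\mu|\ge A(1-o(1))$, so $\tau_n\to1$.

Let $B$ be the number of the $m$ signals that lie among the first $k$ locations. Then $B$ converges in law to a Poisson variable with mean one, and

$$u^{\mathsf T}D\mu=Am\{1-B+O((1+B)/k)\}.$$

Rejecting when the scalar observation exceeds $A$ in absolute value gives $\limsup R_n\le1/e$.

Now condition on $B=1$. The scalar has mean $O(Am/k)=o(1)$. The vector splits into two independent white noise problems with amplitudes at most $A$. One has a single signal among $k$ locations, and the other has $m-1$ signals among $n-k$ locations.

For independent centered variables and $1\le p\le2$, we have $E|\sum\zeta_j|^p\le2\sum E|\zeta_j|^p$ [20]. By this and the upper bound in Theorem 3.1, $l$ such signals among $n_0$ locations give a distance at most

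$$l^2/n_0+C\,l\,n_0^{1/p-1}n^{(p-1)r}.$$

For the first problem this tends to zero when $p>1$ is close to one, since $r<\rho^*(\beta)<\beta$. For the second it tends to zero for some $p$, since $\eta(\beta,r)>1$. Thus $R_n\ge P\{B=1\}(1-o(1))$, which tends to $1/e$. ∎

### 8.4. Proof of Theorem 4.1

Since $\operatorname{Cov}(\theta)=(A^2/n)\Omega^{1/2}J\Omega^{1/2}$, the statistic $T$ is that of Lemma A.4, with $Q$ as in (8.3). Hence $P_0\{T>\ell\}\le2/\ell^2$.

Fix $s$ in the grid and let $K$ correspond to strength $s$. Put

$$\phi(y)=P\{\sqrt{1-\delta_n}\,y+\sqrt{\delta_n}\,Z\in K\}.$$

By (G3) with $p_1=-p_2=\delta_n/2$, we have $E\phi(Z)^{-\delta_n/2}\le1/P_0(K)\le7$. The null probability that $s$ causes rejection is therefore

$$E(1-\phi(Z))^N\le E(N\phi(Z))^{-\delta_n/2}\le7\exp(-\ell^{1/4}/2).$$

Summing over the $\ell^2$ grid points proves the first claim.

For the second claim, note that $\tau_n(s)$ is nondecreasing in $s$. This is because shrinking the data and adding independent noise simulates any weaker signal. For large $n$, choose a grid point $s$ with $r'\le s\le(1-\delta_n)r$. Let $\theta$, $V_m$, $K$ and $\Gamma=\operatorname{Cov}(\theta)$ correspond to strength $s$.

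If $m\|\Gamma\|_F\ge n^{c/2}$, the same holds at the true strength $r$. There (8.3) gives $m\kappa_Q\ge n^{c/2-o(1)}$. By Lemma A.4, $T>\ell$ with probability tending to one.

Otherwise, Lemma A.2 gives

$$P\{Z+V_m\in K\}\le8n^{-c/2}+e^{-n^c/4}.$$

Under the alternative, each whitened $X^{(b)}$ has the law of $Z+\lambda V_m$, where $\lambda=\sqrt{(1-\delta_n)r/s}\ge1$. The set $K$ is convex, so by (G2) the function $p(v)=P\{Z+v\in K\}$ satisfies

$$p(v)\ge p(0)^{1-1/\lambda}p(\lambda v)^{1/\lambda}\ge p(\lambda v)/7 .$$

The probability that some whitened $X^{(b)}$ lies in $K$ is thus at most $7N(8n^{-c/2}+e^{-n^c/4})$, which tends to zero. ∎

### 8.5. Proof of Theorem 5.1

Put $\varepsilon=m/n$, $\psi(x)=\min(x,x^2)$, and

$$a_j=|v_j|,\qquad \xi_j=\langle v_j,Z\rangle/a_j,\qquad h_j=\exp(a_j\xi_j-a_j^2/2).$$

Then $L(Z)=n^{-1}\sum h_j$. We first show that, uniformly in $j$,

$$E\psi(\varepsilon h_j)=n^{-\eta(\beta,r\omega_j)+o(1)} .\tag{8.4}$$

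Let $s=r\omega_j$, and let $p$ attain the maximum that defines $\eta(\beta,s)$. The upper bound follows from $\psi(x)\le x^p$ and $Eh_j^p=n^{p(p-1)s}$.

For the lower bound, restrict to the event $pa_j\le\xi_j\le pa_j+1$, which has probability $n^{-p^2s+o(1)}$. On it, $\varepsilon h_j=n^{y+o(1)}$ with $y=(2p-1)s-\beta$. By optimality, $y\ge0$ if $p=1$, $y\le0$ if $p=2$, and $y=0$ otherwise. In each case $\psi(n^y)=n^{py}$, and (8.4) follows.

*Part (a).* The function $\eta$ is Lipschitz in $s$, and $F_n$ does not depend on $r$. So the hypothesis persists, with a smaller $c$, when $r$ is decreased slightly. By Theorem 4.1, it suffices to show that the hypothesis forces $m\tau$ to exceed a positive power of $n$.

Let $c_j$ be as in Lemma A.5, so that $h_j\le2c_j(\xi_j)$. Since $\psi(\lambda x)\le\max(\lambda,\lambda^2)\psi(x)$, that lemma gives

$$\sum_jE\psi(\varepsilon h_j)\le C\{m\tau+(m\tau)^2+m^2/n\}.$$

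By (8.4), this settles the case $H_n\ge n^c/2$.

Next let $\pi$ be the orthogonal projection of $L-1$ onto the polynomials of degree at most two. The Hermite expansion of $L$ gives

$$\|\pi\|_2^2=n^{-2}\big(A^2\mathbf 1^{\mathsf T}\Omega\mathbf 1+A^4\|\Omega\|_F^2/2\big),$$

so $m^2\|\pi\|_2^2\ge F_n$ for large $n$. For $k>2$, Hölder's inequality and (G3) yield

$$\|\pi\|_2^2=E[(L-1)\pi]\le\|L-1\|_1^{1-2/k}\,\|L-1\|_2^{2/k}\,k\|\pi\|_2 .$$

Since $\|L-1\|_1=2\tau$ and $\|L-1\|_2\le n^{rM}$, we obtain

$$F_n^{1/2}\le k\,(2m\tau)^{1-2/k}\,n^{2(1+rM)/k}.$$

A large fixed $k$ settles the case $F_n\ge n^c/2$.

*Part (b).* Write $h_j=h_j^-+h_j^+$, where $h_j^-=h_j1\{\varepsilon h_j\le1\}$. For a function $g$ of $\xi_j$, put $\bar g=g-Eg-\xi_jE(\xi_jg)$. Then

$$m(L-1)=\varepsilon\sum_ja_j\xi_j+\varepsilon\sum_j\bar h_j^++\varepsilon\sum_j\bar h_j^- .$$

The first term has second moment at most $A^2F_n$, which tends to zero. For the second term, with $p$ as above,

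$$\varepsilon E|\bar h_j^+|\le2E[(\varepsilon h_j)^p(1+|\xi_j|)]=2E(\varepsilon h_j)^p\cdot E(1+|\xi+pa_j|).$$

Its $L^1$ norm is therefore at most $n^{o(1)}H_n$, which also tends to zero.

For the third term, let $b_{jk}$ be the coefficients of $h_j^-$ in the orthonormal Hermite basis. With $\rho_{ij}=\Omega(i,j)/\sqrt{\omega_i\omega_j}$,

$$E\bar h_i^-\bar h_j^-=\sum_{k\ge2}b_{ik}b_{jk}\rho_{ij}^k .$$

Fix $\delta\in(0,1)$ with $2\delta rM<c$. If $|\rho_{ij}|>\delta$, bound this covariance by $\{E(h_i^-)^2+E(h_j^-)^2\}/2$. By (5.1) and (8.4), such pairs contribute at most $n^{o(1)}H_n$ to the second moment of the third term.

For the other pairs, note that $\sum_{k\ge0}b_{jk}^2\delta^k$ is the mean product of $h_j^-$ evaluated at two standard normals with correlation $\delta$. Since $0\le h_j^-\le h_j$, it is at most $e^{\delta a_j^2}\le n^{2\delta rM}$. By the Cauchy–Schwarz inequality, each remaining covariance is at most $(\rho_{ij}/\delta)^2n^{2\delta rM}$. These pairs contribute at most $\delta^{-2}M^2n^{2\delta rM}F_n$, which tends to zero.

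Hence $m\tau\to0$, and Theorem 3.1 applies. ∎

### 8.6. Proof of Theorem 5.2

Choose $\delta>0$ with $r/(1+\delta)>\rho^*(\beta)$, and add independent $N(0,\delta I)$ noise to $X$. Every positive definite matrix $S$ satisfies $S^{-1}(j,j)\ge1/S(j,j)$. So the diagonal entries of $(\Sigma+\delta I)^{-1}$ lie in $[1/(1+\delta),1/\delta]$. For the new data,

$$H_n\ge n^{1-\eta(\beta,r/(1+\delta))},$$

which is a positive power of $n$. Apply Theorem 5.1(a). ∎

### 8.7. Proof of Theorem 5.3

Here $1\le\omega_j\le\|\Omega\|=O(1)$, and the rows of $\Omega$ have bounded Euclidean norm. Hence (5.1) holds and $F_n=O(n^{1-2\beta})$. By Theorem 5.1, it remains to estimate $H_n$.

Since $\eta\ge\beta$, the indices omitted in defining $\bar\gamma_0$ and $\underline\gamma_0$ contribute $O(n^{1/2-\beta})$. The first claim then follows from the monotonicity of $\eta(\beta,\cdot)$.

For $\beta<a<1$ we have $\eta(\beta,s)=a\,\eta(\beta/a,s/a)$. Thus $\eta(\beta,s)-a$ has the sign of $a\rho^*(\beta/a)-s$. If $r>\rho(\beta)$, then $\eta(\beta,r\gamma(a))<a$ for some $a$. The $\lceil n^a\rceil$ largest terms of $H_n$ then sum to at least a positive power of $n$.

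If $r<\rho(\beta)$, choose $r_1\in(r,\rho(\beta))$. Then

$$r_1\gamma(a)\le\beta,\qquad \eta(\beta,r_1\gamma(a))\ge a$$

for $\beta<a<1$, and by continuity also for $a=\beta$. Now $\eta(\beta,\cdot)$ is continuous and strictly decreasing on $[0,\beta]$, and $\gamma\ge1$. So there is $c>0$ with $\eta(\beta,r\gamma(a))\ge a+2c$ for all $a\in[\beta,1)$. By continuity this also holds at some $a_0\in(\beta-c,\beta)$.

Take a partition $a_0<a_1=\beta<\dots<a_k=1$ with mesh less than $c$. The ranks between $n^{a_i}$ and $n^{a_{i+1}}$ contribute at most $n^{-c+o(1)}$ to $H_n$. The ranks below $n^{a_0}$ contribute at most $n^{a_0-\beta}$. Theorem 5.1(b) applies. ∎

### 8.8. Proof of Theorem 6.1

All integrals here are with respect to $dt/(2\pi)$ on $(-\pi,\pi)$.

*Part (a).* By monotone convergence, $C(f+\delta)r>\rho^*(\beta)$ for some $\delta>0$. Add $N(0,\delta I)$ noise as in Section 8.6. For the new data, $1/\omega_j$ is the conditional variance of the $j$th noise coordinate given the others.

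Kolmogorov's interpolation formula states that the conditional variance given all other coordinates of the doubly infinite sequence is $1/C(f+\delta)$. By martingale convergence and stationarity, $\omega_j\to C(f+\delta)$ uniformly for $n/4\le j\le3n/4$. So $H_n$ exceeds a positive power of $n$, and Theorem 5.1(a) applies.

*Part (b).* Write $\hat x(t)=\sum_jx_je^{ijt}$. For real vectors $x$,

$$x^{\mathsf T}\Omega x=\sup_y\int\big(2\operatorname{Re}\,\hat x\bar{\hat y}-f|\hat y|^2\big)\le\int\frac{|\hat x|^2}{f}.\tag{8.5}$$

Hence $1\le\omega_j\le C(f)$, and $H_n$ is at most a negative power of $n$.

To verify (5.1), suppose that row $i$ has $k$ entries exceeding $\delta$ in absolute value. Let $x$ carry their signs and vanish elsewhere. Then $|\hat x|\le k$ and $\int|\hat x|^2=k$. For any $B>0$,

$$k^2\delta^2\le(\Omega x)_i^2\le\omega_i\,x^{\mathsf T}\Omega x\le C(f)\Big(Bk+k^2\int_{1/f>B}\frac1f\Big).$$

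Since $1/f$ is integrable, a large $B$ gives a bound on $k$ that is independent of $n$ and $i$. Theorem 5.1 now applies.

*Part (c).* The first claim follows from $\|\Omega\|\le1/\operatorname{ess\,inf}f$.

Let $f\asymp|t|^\alpha$. A unit vector satisfies $|\hat x|^2\le n$, so splitting the integral in (8.5) at $|t|=1/n$ gives $\|\Omega\|=O(n^\alpha)$. Hence both $\mathbf 1^{\mathsf T}\Omega\mathbf 1$ and $\|\Omega\|_F^2\le\|\Omega\|\operatorname{tr}\Omega$ are $O(n^{1+\alpha})$. Conversely,

$$\mathbf 1^{\mathsf T}\Sigma\mathbf 1\le C\int\min(n^2,t^{-2})|t|^\alpha=O(n^{1-\alpha}),$$

and $\mathbf 1^{\mathsf T}\Omega\mathbf 1\ge n^2/\mathbf 1^{\mathsf T}\Sigma\mathbf 1$ by the Cauchy–Schwarz inequality. ∎

## Appendix

The notation is that of Section 8.

### A.1. Statement and proof of Lemma A.1

**Lemma A.1.** *(a) We have $P_0(K)\ge1/7$ and $\tau/2\le1-q\le7\tau$.*

*(b) For each $\varepsilon\in(0,1/2)$ there is $\delta=\delta(\varepsilon)>0$ with the following property, in any dimension. Let $V$ be finitely valued and independent of $Z$, and let $0\le\varphi\le1$. If $E\varphi(Z)\ge\varepsilon$ and $E\varphi(Z+V)\le\delta$, then the laws of $Z+V$ and $Z$ are at total variation distance at least $1-\varepsilon$.*

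*Proof.* (a) By (G1), $L(Z)$ has the law of $g(\xi)$, with $g$ convex and nondecreasing. Then $q=g(-1)$ and $P_0(K)\ge\Phi(-1)>1/7$. Also $\tau\ge(1-q)P_0(K)$, which gives the upper bound on $1-q$.

By Jensen's inequality, $g(0)\le1$, so $0\le g(0)-g(-1)\le1-q$. Convexity gives $1-g(x)\le(1-q)|x|$ for $x\le-1$. Monotonicity gives $1-g(x)\le1-q$ for $x\ge-1$. Hence

$$\tau\le(1-q)E\max(1,|\xi|)\le2(1-q).$$

(b) Let $\Lambda$ be the likelihood ratio of $Z+V$ to $Z$. Its logarithm is convex, so $\log\Lambda(Z)$ has the law of $g(\xi)$ as in (G1). Choose $x>0$ with $\Phi(-x)=\varepsilon/2$.

Since $E[\varphi\Lambda]\le\delta$, we have $E[\varphi1\{\Lambda>2\delta/\varepsilon\}]\le\varepsilon/2$. Therefore $P\{\Lambda\le2\delta/\varepsilon\}\ge\varepsilon/2$, and so $e^{g(-x)}\le2\delta/\varepsilon$. Markov's inequality gives $e^{g(3x)}\le1/\Phi(-3x)$. By convexity,

$$e^{g(x)}\le\Big\{\frac{2\delta}{\varepsilon\Phi(-3x)}\Big\}^{1/2},$$

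which is at most $\varepsilon/2$ for small $\delta$. One minus the distance equals $E\min(\Lambda,1)$, and this is at most $e^{g(x)}+\Phi(-x)\le\varepsilon$. ∎

### A.2. Statement and proof of Lemma A.2

**Lemma A.2.** *Let $P\{\theta\in G\}>0$ and $\Gamma=\operatorname{Cov}(\theta\mid\theta\in G)$. For every $m\ge1$,*

$$P_m(K)\le mP\{\theta\notin G\}+8\|\Gamma\|_F/\tau+e^{-m\tau/4}.$$

*Proof.* Put $U=\sum_{i<j\le m}\langle\theta_i,\theta_j\rangle$. Since $|V_m|^2=\sum|\theta_i|^2+2U$,

$$L(y)^m=E\big[e^U\exp\{\langle V_m,y\rangle-|V_m|^2/2\}\big].$$

Integrating over $K$ with respect to $P_0$ and using Lemma A.1(a), we obtain

$$E\big[e^U1\{Z+V_m\in K\}\big]\le q^m\le e^{-m\tau/2}.$$

It follows that $P_m(K)\le e^{-m\tau/4}+P\{U<-m\tau/4\}$.

Now condition on all the $\theta_i$ lying in $G$. Write $\theta_i=bu+\zeta_i$, where $bu$ is the conditional mean, $b\ge0$ and $|u|=1$. With $S=\sum_i\langle u,\zeta_i\rangle$,

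$$U=(m-1)\Big(\frac{mb^2}2+bS\Big)+\sum_{i<j}\langle\zeta_i,\zeta_j\rangle\ \ge\ -\frac{S^2}2+\sum_{i<j}\langle\zeta_i,\zeta_j\rangle .$$

Here $ES^2\le m\|\Gamma\|_F$, and the last sum has second moment $\binom m2\|\Gamma\|_F^2$. So the negative part of $U$ has conditional mean at most $2m\|\Gamma\|_F$. Markov's inequality completes the proof. ∎

### A.3. Statement and proof of Lemma A.3

**Lemma A.3.** *If $\kappa\le1/8$, there is a set $G$ with $P\{\theta\notin G\}\le4\kappa$ and $\|\operatorname{Cov}(\theta\mid\theta\in G)\|_F\le8\kappa$.*

*Proof.* Let $w=w(\theta_1,\theta_2)$ range over functions with values in $[0,1]$. Then

$$\kappa=\max_{Q\in\mathcal Q}\min_wE\big[w|\theta_1-\theta_2|_Q^2+1-w\big].$$

The objective is affine in each variable, and both domains are compact, convex and finite-dimensional. By the minimax theorem there is a $w$ with

$$\|D\|_F+E(1-w)=\kappa,\qquad D=E\big[w(\theta_1-\theta_2)(\theta_1-\theta_2)^{\mathsf T}\big].$$

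Let $G=\{v:Ew(v,\theta)\ge3/4\}$. Markov's inequality gives $P\{\theta\notin G\}\le4\kappa\le1/2$.

For $v,\tilde v\in G$, the weight $\min\{w(v,\theta),w(\tilde v,\theta)\}$ has mean at least $1/2$. For any vector $u$, multiply the inequality $\langle u,v-\tilde v\rangle^2\le2\langle u,v-\theta\rangle^2+2\langle u,\tilde v-\theta\rangle^2$ by this weight and take means. This gives

$$\tfrac12\langle u,v-\tilde v\rangle^2\le2E\big[w(v,\theta)\langle u,v-\theta\rangle^2\big]+2E\big[w(\tilde v,\theta)\langle u,\tilde v-\theta\rangle^2\big].$$

Average over independent $v,\tilde v$ drawn from the conditional law on $G$. If $\Gamma$ is the covariance of that law, we get

$$u^{\mathsf T}\Gamma u\le4u^{\mathsf T}Du/P\{\theta\in G\}\le8u^{\mathsf T}Du .$$

The Frobenius norm is monotone on positive semi-definite matrices, so $\|\Gamma\|_F\le8\kappa$. ∎

### A.4. Statement and proof of Lemma A.4

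**Lemma A.4.** *Let $Q\in\mathcal Q$ with $\kappa_Q>0$, and put $T(y)=|y|_Q^2-\operatorname{tr}Q$. For $t\ge1$ and $m\ge1$,*

$$P_0\{T>t\}\le\frac2{t^2},\qquad P_m\{T\le t\}\le\frac{10}t+55\Big(\frac t{m\kappa_Q}\Big)^{1/2}.$$

*Proof.* For fixed $v$, the variable $T(Z+v)$ has mean $|v|_Q^2$ and variance at most $2+4|v|_Q^2$. Chebyshev's inequality gives the first bound. It also gives $P\{T(Z+v)\le t\}\le10/t$ when $|v|_Q^2>2t$. It remains to bound $P\{|V_m|_Q^2\le2t\}$.

Let $W\sim N(0,Q/t)$ be independent of the $\theta_i$, and put $h(x)=E[1-\cos\langle x,\theta_1-\theta_2\rangle]$. Since $|Ee^{i\langle x,\theta\rangle}|^2=1-h(x)$,

$$P\{|V_m|_Q^2\le2t\}\le e\,Ee^{-|V_m|_Q^2/(2t)}=e\,Ee^{i\langle W,V_m\rangle}\le e\,Ee^{-mh(W)/2}.\tag{A.1}$$

For $s>0$, the density of $s\xi$ modulo $2\pi$ is at most $1/(2\pi)+1/(s\sqrt{2\pi})\le1/\min(s,1)$. Also $1-\cos x\ge(2/\pi^2)\operatorname{dist}(x,2\pi\mathbb Z)^2$. Hence, for $y>0$,

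$$P\{1-\cos(s\xi)\le y\min(s^2,1)\}\le5\sqrt y .$$

Taking $y=p^2/100$ shows that every event $B$ of probability $p$ satisfies

$$E[(1-\cos(s\xi))1_B]\ge p^3\min(s^2,1)/200 .$$

Apply this conditionally on $\theta_1,\theta_2$, with $s\xi=\langle W,\theta_1-\theta_2\rangle$ and $B=\{h(W)\le x\}$. Averaging gives $px\ge p^3\kappa_Q/(200t)$, that is,

$$P\{h(W)\le x\}\le(200tx/\kappa_Q)^{1/2}.$$

Therefore

$$Ee^{-mh(W)/2}=\int_0^\infty e^{-y}P\{h(W)\le2y/m\}\,dy\le20\Big(\frac t{m\kappa_Q}\Big)^{1/2}.$$

Substituting in (A.1) proves the lemma. ∎

### A.5. Statement and proof of Lemma A.5

**Lemma A.5.** *Let $c_j(x)=\cosh(|v_j|x)\,e^{-|v_j|^2/2}$ and $\psi(x)=\min(x,x^2)$. For every $\Sigma$,*

$$\sum_{j=1}^nE\Big[\psi\Big(\frac{c_j(\xi)}{n\tau}\Big)1\{c_j(\xi)\ge8\}\Big]\le256 .$$

*Proof.* Put $u_j=v_j/|v_j|$ and

$$S(z)=\frac{L(z)+L(-z)}2=\frac1n\sum_jc_j(\langle u_j,z\rangle).$$

Write $S=S(Z)$, so that $E|S-1|\le2\tau$. Let $\chi(x)$ be $x-1$ clipped to $[-16\tau,16\tau]$. Then

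$$E[(S-1)\chi(S)]\le32\tau^2 .\tag{A.2}$$

Fix $j$ and write $Z=\xi u_j+Z^\perp$, with $Z^\perp$ orthogonal to $u_j$. The function $S_j(z)=S(z)-c_j(\langle u_j,z\rangle)/n$ is even and convex. By (G2), $P\{S_j(xu_j+Z^\perp)\le t\}$ is even and log-concave in $x$, and hence nonincreasing in $|x|$.

Put $F(x)=E\chi(S(xu_j+Z^\perp))$. It follows that, for $|\tilde x|\ge|x|$,

$$F(\tilde x)\ge E\chi\Big(S(xu_j+Z^\perp)+\frac{c_j(\tilde x)-c_j(x)}n\Big).$$

Let $\tilde\xi$ be standard normal and independent of $Z$, and put $\Delta=c_j(\tilde\xi)-c_j(\xi)$. Since $Ec_j(\xi)=1$,

$$\begin{aligned}E[(c_j(\xi)-1)\chi(S)]&=E\big[\Delta\{F(\tilde\xi)-F(\xi)\}1\{\Delta>0\}\big]\\ &\ge E\big[\Delta\{\chi(S+\Delta/n)-\chi(S)\}1\{\Delta>0\}\big].\end{aligned}$$

The last integrand is nonnegative. By Markov's inequality, the event $\{|S-1|\le8\tau,\ c_j(\xi)\le4\}$ has probability at least $1/2$, and it is independent of $\tilde\xi$. If it occurs and $c_j(\tilde\xi)\ge8$, then $\Delta\ge c_j(\tilde\xi)/2$ and the increment of $\chi$ is at least $\tfrac12\min\{c_j(\tilde\xi)/n,\tau\}$. Therefore

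$$E[(c_j(\xi)-1)\chi(S)]\ge\frac{n\tau^2}8E\Big[\psi\Big(\frac{c_j(\xi)}{n\tau}\Big)1\{c_j(\xi)\ge8\}\Big].$$

Average over $j$ and compare with (A.2). ∎
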